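# Z Decay Asymmetries in Polarized γe Collisions and Neutral Triple Gauge Boson Couplings

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We obtain in closed form the best statistical precision with which the anomalous $\gamma ZZ$ and $\gamma\gamma Z$ couplings $h_{3,4}$ can be measured in $\gamma e\to Ze$ with left-handed beams and untagged hadronic $Z$ decays. We also give event weights that attain it. With the beams of Rizzo's NLC study the limits improve tenfold. We then bound the precision of every analysis of the same decays in $e^+e^-\to Z\gamma$ with longitudinally polarized beams, allowing any energy scan. At equal luminosity and equal top energy of at least 500 GeV, one fully polarized $\gamma e$ run gives a smaller allowed region in the $h_3$–$h_4$ plane than any such program. For unpolarized positrons the area is smaller by a factor above 2, rising to more than 4.3 at high energy.

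## 1 Introduction

The Standard Model (SM) has no tree-level vertex joining three neutral gauge bosons, so evidence for one above the loop level would signal new physics. The CP-conserving $Z\gamma V$ vertices, $V=Z,\gamma$, are conventionally described by $h_3^V$ and $h_4^V$. The LHC now limits these to a few times $10^{-4}$ and a few times $10^{-7}$, respectively, when no form factor is applied [1].

Rizzo [2,3] showed that the polarization asymmetry in $\gamma e\to W\nu,\,Ze$, fitted together with rates and production angles, constrains both charged and neutral couplings. In the $Z$ channel his observables were quadratic in $h_{3,4}$. He suggested $Z$ polarization and the crossed reaction as the next steps. Choi [4] had given the helicity amplitudes and decay correlations for the dimension-six couplings, including interference with the SM. Atağ and Şahin [5] added $h_4$ and obtained the strongest laser-backscattering projections known to us, assuming that longitudinal $Z$'s can be counted separately. Quasi-real photons at muon colliders were considered in [6].

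Most later work concerns $e^+e^-\to Z\gamma$. There, $Z$ decay angles and optimal observables give sensitivity linear in the couplings [7,8,9], and the projections at 0.5–1 TeV surpass those for the LHC [8]. Improving on them requires a comparison with the best that this reaction can do.

Here we solve the statistical problem for $\gamma e\to Ze$ exactly in $M_Z$ and prove such a comparison. Optimal observables [10] and the use of decay azimuths to recover interference [7,11] are established tools. What we add is the closed-form optimum, a version for imperfect polarization, and a bound covering all $e^+e^-$ energy scans. We do not revisit the $\gamma WW$ limits of [2]. We work at tree level, with a massless electron, a narrow $Z$ and statistical errors only. All our numbers are evaluations of the formulae below.

## 2 Analysis

For electron polarization $P$ and photon circular polarization $\xi$, the cross section for $e^-(p_1)\gamma(k)\to e^-(p_2)Z(q)$ is

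$$
d\sigma=\tfrac14\sum_{\tau,\lambda=\pm}(1+\tau P)(1+\lambda\xi)\,d\sigma_{\tau\lambda},\tag{1}
$$

where $+$ means left-handed for both beams. We first treat $d\sigma_{++}$ and then show how to extract it from real beams. Let $M=M_Z$, $Q=q-k$, $t=Q^2$, $u=(p_2-k)^2$, and

$$
x=s/M^2,\qquad D=s-M^2,\qquad z=-t/D=\tfrac12(1-\cos\theta).
$$

The electron couples to the $Z$ with strength $eg$, where $g=g_L=-0.638$ or $g_R=0.548$ for $\sin^2\theta_W=0.231$.

The anomalous vertex is $ie\Gamma$, with [12]

$$
\Gamma^{\alpha\beta\mu}=i\,\frac{Q^2-M_V^2}{M^2}\left[h_3^V\epsilon^{\mu\alpha\beta\rho}k_\rho+\frac{h_4^V}{M^2}Q^\alpha\epsilon^{\mu\beta\rho\sigma}Q_\rho k_\sigma\right].\tag{2}
$$

The factor $i$ makes real couplings correspond to a hermitian Lagrangian. It is absent in [3,5], which is why their cross sections are even in $h_{3,4}$. We will give results for both conventions.

The prefactor in (2) cancels the propagator. For a photon of definite helicity, $F^{\mu\alpha}=k^\mu\varepsilon^\alpha-k^\alpha\varepsilon^\mu$ equals its dual up to $\pm i$. The anomalous amplitude is therefore

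$$
\mathcal M_1=-\frac{e^2}{M^2}J_\mu F^{\mu\alpha}\left[H_3V_\alpha-\frac{H_4}{M^2}(Q\cdot V)Q_\alpha\right],\qquad H_i=gh_i^Z-h_i^\gamma .\tag{3}
$$

Here $J$ is the electron current and $V$ is the outgoing $Z$ polarization vector. The overall sign is a convention and does not affect any limit.

We evaluate the amplitudes in a form that also holds after crossing. Use spinors with $\langle ij\rangle[ji]=2p_i\cdot p_j$, so that $J^\mu=\langle2|\gamma^\mu|1]$, and choose $\varepsilon^\mu=\langle2|\gamma^\mu|k]/(\sqrt2\langle2k\rangle)$. Vectors inside spinor brackets are understood to be slashed. The $u$-channel graph and $\varepsilon\cdot J$ both vanish. The SM amplitude and the contraction in (3) become

$$
\mathcal M_0=\frac{\sqrt2\,e^2g\,U_+}{\langle1k\rangle\langle2k\rangle},\qquad J_\mu F^{\mu\alpha}V_\alpha=\frac{[k1]\langle2|V|k]}{\sqrt2},\tag{4}
$$

where we define

$$
U_+=\langle2|Vq|2\rangle,\qquad U_0=2p_2\cdot V,\qquad U_-=[2|qV|2].
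$$

Expand $|k]=\beta_0|2]+\beta_1q|2\rangle$ and $\langle k|=\tilde\beta_0\langle2|+\tilde\beta_1[2|q$. Contraction gives

$$
\beta_0=\langle2|q|k]/D,\quad \beta_1=[2k]/D,\quad \beta_0\tilde\beta_0=-st/D^2,\quad \beta_1\tilde\beta_1=-u/D^2 .
$$

Since $q\cdot V=0$, we then have

$$
\begin{aligned}
\langle2|V|k]&=\beta_0U_0+\beta_1U_+,\\
2k\cdot V&=\tilde\beta_0\beta_1U_++(\beta_0\tilde\beta_0-M^2\beta_1\tilde\beta_1)U_0+\beta_0\tilde\beta_1U_- .
\end{aligned}\tag{5}
$$

In the $Z$ rest frame take $\hat z$ along $\mathbf p_2$, and $\hat x$ along the transverse part of $\mathbf k$, whose length is $k_\perp=\sqrt{stu}/|D|$. Then $U_0=-(D/M)V_z$. The forms $U_\pm$ are null, conjugate up to a phase, and independent of $V_z$. With $\hat y$ suitably oriented they are thus proportional to $V_\pm=(V_x\pm iV_y)/\sqrt2$. The second line of (5) fixes their normalization:

$$
\tilde\beta_0\beta_1U_+=-\sqrt2k_\perp V_+,\qquad \beta_0\tilde\beta_1U_-=-\sqrt2k_\perp V_- .
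$$

Now insert these in (3) and (4), using $Q\cdot V=-k\cdot V$ and $J_\mu F^{\mu\alpha}Q_\alpha=[k1]D\beta_0/\sqrt2$. Up to a common phase,

$$
\mathcal M_0+\mathcal M_1=(a_0+a_+)V_++a_zV_z+a_-V_- ,
$$

$$
a_0=\frac{2e^2gD}{\sqrt{|su|}},\qquad a_\pm=\frac{e^2\sqrt{|su|}}{M^2}K_\pm,\qquad a_z=\frac{e^2|s|\sqrt{|t|}}{\sqrt2M^3}K_0,\tag{6}
$$

$$
K_-=-\frac{st\,H_4}{2M^2D},\qquad K_+=H_3+K_-,\qquad K_0=H_3-\frac{(st-M^2u)H_4}{2M^2D}.\tag{7}
$$

In $\gamma e$ kinematics $K_-=\tfrac12xzH_4$ and $K_0=H_3+\tfrac12[(x+1)z-1]H_4$. Apart from phase conventions, these results agree with Eqs. (A.6)–(A.8) of [5].

The reason to expect a simple optimum is that the SM populates only one $Z$ helicity in this channel, at every energy and angle [4]. Let $\mathbf n=(\vartheta,\varphi)$ be the decay axis in the $Z$ frame, with quark and antiquark not distinguished. An amplitude $\boldsymbol{\mathcal A}\cdot\mathbf V$ gives the distribution $W=\frac3{8\pi}(|\boldsymbol{\mathcal A}|^2-|\mathbf n\cdot\boldsymbol{\mathcal A}|^2)$. To first order in the couplings,

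$$
\begin{aligned}
W=\frac{3a_0}{16\pi}\Big[&(a_0+2\,\mathrm{Re}\,a_+)(1+\cos^2\vartheta)-\sqrt2\sin2\vartheta\,\mathrm{Re}(a_ze^{-i\varphi})\\
&-2\sin^2\vartheta\,\mathrm{Re}(a_-e^{-2i\varphi})\Big].
\end{aligned}\tag{8}
$$

Every azimuthal asymmetry thus vanishes in the SM and is linear in the anomalous couplings.

The precision is governed by the Fisher matrix per unit luminosity,

$$
I_{ij}=\int w_iw_j\,d\sigma_{\rm SM},\qquad w_i=\partial\ln d\sigma/\partial h_i\big|_{h=0}.
$$

With integrated luminosity $L$, no locally unbiased estimator has covariance below $(LI)^{-1}$. This Cramér–Rao bound is attained [10]. Indeed, $T_i=L^{-1}\sum_{\rm events}w_i-\int w_i\,d\sigma_{\rm SM}$ has mean $(Ih)_i$ at first order and covariance $I/L$, so $I^{-1}T$ is the required estimator. The weights $w_i$ are read off from (6)–(8).

The three azimuthal harmonics in (8) are orthogonal. For real couplings,

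$$
\int d\Omega\,\frac{(\delta W)^2}{W_{\rm SM}}=4a_+^2+c_1a_z^2+c_2a_-^2,\tag{9}
$$

$$
c_1=\frac32\int_{-1}^1\frac{c^2(1-c^2)}{1+c^2}\,dc=5-\frac{3\pi}2,\qquad c_2=\frac34\int_{-1}^1\frac{(1-c^2)^2}{1+c^2}\,dc=\frac{3\pi}2-4 .
$$

Numerically $c_1=0.2876$ and $c_2=0.7124$. We multiply by the phase space $D\,dz/(16\pi s^2)$ and the hadronic branching fraction $B=0.70$. With $I[h]=\sum I_{ij}h_ih_j$, this gives our first result:

$$
\boxed{\,I[h]=B\sigma_*(x-1)^2\int dz\left[\frac{1-z}{x}\left(4K_+^2+c_2K_-^2\right)+\frac{c_1}2\,zK_0^2\right]\,}\tag{10}
$$

Here $\sigma_*=\pi\alpha^2/M^2=8.98$ pb for $\alpha=1/128$. The $u$-channel pole has dropped out.

For $(h_3^Z,h_4^Z)$ put $N=B\sigma_*g_L^2(x-1)^2$. For $(h_3^\gamma,h_4^\gamma)$ replace $g_L^2$ by 1, here and below. Integrating over $0<z<1$,

$$
\frac{I_{33}}N=\frac{c_1}4+\frac2x,\qquad \frac{I_{34}}N=\frac{c_1(2x-1)}{24}+\frac13,\qquad \frac{I_{44}}N=\frac{c_1(3x^2-2x+1)}{96}+\frac{(4+c_2)x}{48},
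$$

$$
\frac{\det I}{N^2}=\frac{c_1^2(x+1)^2}{1152}+c_1x\left(\frac1{36}+\frac{c_2}{192}\right)+\frac1{18}+\frac{c_2}{24}-\frac{c_1}{72}+\frac{c_1}{48x}.\tag{11}
$$

With the $10^\circ$ electron cut of [2], the three entries become $0.0708+1.970/x$, $\;0.02343x+0.321$ and $0.00872x^2+0.0922x$.

Let $I^\perp$ denote (10) without the $K_+$ term. It uses only azimuthal asymmetries, so an error in the overall luminosity cannot fake a signal. Imaginary $H_{3,4}$ feed $\sin\varphi$ and $\sin2\varphi$ in (8), and their Fisher matrix is exactly $I^\perp$. Hence $I^\perp$ is the optimum in the phase convention of [3,5].

Real beams contain the other three helicity channels, but reversing the polarizations removes them. Let $d\sigma^{ij}$ be the cross section at polarizations $(iP,j\xi)$, with $i,j=\pm$ and $P,\xi>0$. Equation (1) gives, for any couplings,

$$
d\sigma_{++}=\sum_{i,j}C_{ij}\,d\sigma^{ij},\qquad C_{ij}=\frac14\Big(1+\frac iP\Big)\Big(1+\frac j\xi\Big),\qquad \sum|C_{ij}|=\frac1{P\xi}.\tag{12}
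$$

To bound the statistical cost, consider the SM with opposite helicities. Repeating (4) with reference momentum $p_1$ gives an amplitude proportional to $[1|qV|1]$. This is again a pure spin state, now along $\mathbf p_1$. Its magnitude is $|a_0|\,d$, where

$$
d=\frac{M^2-u}D=\frac x{x-1}-z .
$$

The angle $\omega$ between $\mathbf p_1$ and $\mathbf p_2$ in the $Z$ frame satisfies $\sin^2\omega\le2(1-\cos\omega)=4z/[(x-1)d]$. The squared cosines of $\mathbf n$ with these two axes differ by at most $\sin\omega$. By the Cauchy–Schwarz inequality, pointwise in all angles,

$$
\frac{d\sigma_{+-}}{d\sigma_{++}}\le d^{3/2}\Big(\sqrt d+2\sqrt{\tfrac z{x-1}}\Big)\le b\equiv\Big(\frac x{x-1}\Big)^2\sqrt{\frac{x+3}{x-1}} .
$$

The right-handed channels are the mirror images multiplied by $g_R^2/g_L^2<1$. Thus every SM $d\sigma^{ij}$ is at most $b\,d\sigma_{++}$.

Give setting $(i,j)$ the luminosity $L_{ij}=LP\xi|C_{ij}|$ and combine the weighted sums as in (12). The mean of $T$ is unchanged, and its covariance is at most $bI\sum C_{ij}^2/L_{ij}=bI/(LP^2\xi^2)$. Partially polarized beams therefore achieve at least the precision of pure beams with luminosity $\eta L$, where

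$$
\eta=P^2\xi^2/b .\tag{13}
$$

The 95% CL limit on a single coupling is then $1.96/\sqrt{\eta LI_{ii}}$ or better.

We first apply this to the best scenario of [2,3]: 168 fb$^{-1}$ spread over $7.4\le\sqrt x\le9.4$, with $P=0.9$, $\xi=1$ and the $10^\circ$ cut. That analysis used $h_i=h_i^0/(1+q^2/\Lambda^2)^i$ with $\Lambda=1.5$ TeV. We take $q^2=s$, the most suppressing choice. It found $|h_3^0|\le3.3\times10^{-3}$ and $|h_4^0|\le2.0\times10^{-4}$ [3]. At the central energy $\sqrt x=8.4$, which reproduces the average over the range to 2%, we find

$$
|h_3^0|\le3.1\,(3.7)\times10^{-4},\qquad |h_4^0|\le1.8\,(1.9)\times10^{-5}.\tag{14}
$$

The numbers in parentheses use $I^\perp$. The gain is a factor of 9–11. It grows with luminosity, since linear limits fall as $L^{-1/2}$ and quadratic ones as $L^{-1/4}$.

For a 1 TeV machine with 500 fb$^{-1}$, Ref. [5] quotes $7\times10^{-4}$ and $3\times10^{-5}$ for $h_{3,4}^Z$, using leptonic decays and ideal selection of longitudinal $Z$'s. We keep its $P=0.8$, its cut $|\cos\theta|<0.9$ and its acceptance of 0.65. Unlike [5], we take the parent beam to be 80% polarized. Its Eqs. (6) and (10) then place 30% of the photons above $0.75E_e$, with $\xi\ge0.86$. Using only these photons, and assigning them all the lowest energy and polarization, we obtain $2.3\,(2.6)\times10^{-4}$ and $8.0\,(8.4)\times10^{-6}$. Table 1 gives projections for larger samples.

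**Table 1.** 95% CL limits for 1 ab$^{-1}$ at $s=0.83S$, where $\sqrt S$ is the parent collider energy. We use $P=0.9$, $\xi=1$, the $10^\circ$ cut and no form factor. For $h_i^\gamma$ multiply by 0.64.

| $\sqrt S$ (TeV) | $h_3^Z$ alone | $h_4^Z$ alone | $h_3^Z$, with $h_4^Z$ free | $h_4^Z$, with $h_3^Z$ free |
|---|---|---|---|---|
| 0.5 | $1.6\times10^{-4}$ | $2.2\times10^{-5}$ | $3.0\times10^{-4}$ | $4.1\times10^{-5}$ |
| 1 | $4.7\times10^{-5}$ | $1.4\times10^{-6}$ | $1.1\times10^{-4}$ | $3.3\times10^{-6}$ |
| 3 | $5.6\times10^{-6}$ | $1.8\times10^{-8}$ | $1.6\times10^{-5}$ | $5.2\times10^{-8}$ |

Each row has more than $5\times10^4$ hadronic events. At these limits the anomalous amplitudes are at most a few percent of $a_0$, which justifies the linear and Gaussian treatment.

We now turn to $e^+e^-\to Z\gamma$. At high energy $K_0\simeq H_3-H_4t/2M^2$. A $\gamma e$ run covers a range of $t$ and so separates the two couplings. Annihilation fixes $t$ at the squared collision energy, which explains the strong $h_3$–$h_4$ correlation seen at LEP [13]. An energy scan lifts this degeneracy, but it must spend luminosity where the sensitivity is lower.

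Our second result quantifies that cost. Let longitudinally polarized $e^\pm$ beams distribute their luminosity in any way over energies up to $\sqrt S$. Put $X=S/M^2$, $Y=X-1$ and $f=(1+|P_{e^+}|)/2$. Then the Fisher matrix per unit total luminosity for the same $Z$ decays obeys

$$
\boxed{\,\sqrt{\det I^{ee}}\le fB\sigma_*g_L^2\,\frac Y{16}\left(\frac{c_1}3Y^2+6.1\,Y+42\right)\,}\tag{15}
$$

This holds with full acceptance, and even if the photon helicity is measured in every event.

To prove it, note that merging channels cannot increase the information, because $(\sum\delta_n)^2/\sum\sigma_n\le\sum\delta_n^2/\sigma_n$. We may therefore treat all helicities as known. At most a fraction $f$ of the collisions have helicities that can annihilate, and $g_R^2<g_L^2$. So it suffices to treat left-handed electrons on right-handed positrons and multiply by $f$.

Consider first the single energy $\sqrt S$. Equations (4)–(9) hold after crossing, up to constant signs in (6), with

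$$
t=XM^2,\qquad s=-M^2Yv,\qquad u=-M^2Y(1-v),\qquad 0<v<1 .
$$

Define $r=Y/(1+Yv)$ and $\Delta=H_3-YH_4/2$. Equation (7) becomes

$$
K_+=\Delta+\tfrac12r(1-v)H_4,\qquad K_0=\Delta+r(1-v)H_4,\qquad K_-=-\tfrac12Xvr\,H_4 .
$$

The other photon helicity contributes equally by CP. The phase space is $Y\,dv/(16\pi X^2M^2)$, so the information with known helicities, in units of $B\sigma_*$, is

$$
G_Y[H]=\frac{2Y^3}{X^2}\int_0^1dv\left[v(1-v)\left(4K_+^2+c_2K_-^2\right)+\frac{c_1}2Xv^2K_0^2\right].\tag{16}
$$

Using $Y<X$, $vr\le1$ and $vr^2\le Y/4$, we find

$$
G_Y[H]\le\frac{c_1Y^2+4Y}3\,\Delta^2+\kappa\,\Delta H_4+\Big(\frac{c_2Y^3}{12}+\frac{Y^2}4\Big)H_4^2 .\tag{17}
$$

Here $\kappa$ is independent of $H$ and satisfies $0\le\kappa\le(c_1Y^2+8Y)/3$.

For a scan we use the test-vector method of optimal experimental design [14]. Take

$$
H^{(1)}=(4,\;8/Y),\qquad H^{(2)}=(-1,\;-4/Y),
$$

whose determinant has modulus $8/Y$. At a lower energy, where $Y$ is replaced by $\rho Y$ with $0\le\rho\le1$, they have $\Delta=4(1-\rho)$ and $\Delta=2\rho-1$. Summing over the two vectors,

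$$
\sum\Delta^2=\phi\equiv20\rho^2-36\rho+17,\qquad \sum\Delta H_4=\frac{36-40\rho}Y,\qquad \sum H_4^2=\frac{80}{Y^2}.
$$

With $\psi=\max(36-40\rho,0)$, Eq. (17) gives

$$
\sum_nG_{\rho Y}[H^{(n)}]\le\frac{c_1}3\rho^2\phi\,Y^2+\Big(10\pi\rho^3-48\rho^2+\frac{68}3\rho+\frac{c_1}3\rho^2\psi\Big)Y+\frac83\rho\psi+20\rho^2 .
$$

We bound the three orders in $Y$ separately.

- The identity $1-\rho^2\phi=(1-\rho)(2\rho-1)^2(1+5\rho)$ shows that $\rho^2\phi\le1$.
- For $\rho\le0.9$, the cubic in the coefficient of $Y$ is below 4.5 and $c_1\rho^2\psi/3<0.42$. For $\rho\ge0.9$, $\psi$ vanishes and the cubic increases to $10\pi-76/3<6.1$.
- Since $\rho\psi\le8.1$, the last two terms total less than 42.

These bounds do not depend on $\rho$, so they survive averaging over any scan. Finally, every nonnegative quadratic form $G$ satisfies

$$
\sqrt{\det G}\le\frac Y8\sqrt{G[H^{(1)}]\,G[H^{(2)}]}\le\frac Y{16}\left(G[H^{(1)}]+G[H^{(2)}]\right).
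$$

This proves (15).

For large samples the 95% CL ellipse has area $5.99\pi/(L\sqrt{\det I})$. Let $\mathcal R$ be the $e^+e^-$ area divided by the pure-beam $\gamma e$ area at equal luminosity, and set $x=X$. For $\sqrt S\ge500$ GeV we have $Y>29$. In units of $N^2$, Eqs. (11) and (15) then give

$$
\begin{aligned}
\det I&\ge7.18\times10^{-5}Y^2+9.34\times10^{-3}Y+0.0905,\\
f^{-2}\det I^{ee}&\le(0.005992\,Y+0.472)^2 .
\end{aligned}
$$

The difference of the right-hand sides is positive at $Y=29$ and increasing. Hence

$$
\mathcal R>\frac1f\quad\text{for all }\sqrt S\ge500\text{ GeV},\qquad \liminf_{S\to\infty}\mathcal R\ge\frac{\sqrt2}f .\tag{18}
$$

The $\gamma e$ region is therefore smaller even if the positrons are completely polarized.

If the $e^+e^-$ collider runs only at $\sqrt S$, then $\det G_Y$ is at most the product of the two diagonal coefficients in (17). In that case $\mathcal R$ grows at least as $0.11\sqrt S/(fM)$ at high energy. Table 2 lists the resulting bounds.

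**Table 2.** Lower bounds on $\mathcal R$ for unpolarized positrons, $f=1/2$. Imperfect $\gamma e$ polarization multiplies the entries by $\eta$, and the $10^\circ$ cut lowers them by at most 3%.

| $\sqrt S$ (TeV) | One $e^+e^-$ energy, $s=S$ | Any scan, $s=S$ | Any scan, $s=0.83S$ |
|---|---|---|---|
| 0.5 | 2.4 | 2.0 | 1.2 |
| 1 | 3.3 | 2.6 | 1.6 |
| 3 | 7.7 | 2.8 | 1.6 |

A real detector does not measure the photon helicity, and the further loss can be computed as $X\to\infty$ with $XH_4/H_3$ fixed. Only $a_z$ then survives in (16). The two photon helicities have SM rates in the ratio $v^2:(1-v)^2$ and the same $|a_z/a_0|$. CP maps one into the other while exchanging the beams, so their $\hat z$ axes lie along the two beam momenta in the $Z$ frame.

In that frame the photon momentum is the sum of the beam momenta and lies between them. The two $\hat z$ axes merge at high energy while the two $\hat x$ axes become opposite. The $\cos\varphi$ terms therefore subtract, and the factor $\int_0^1[v^2+(1-v)^2]\,dv=2/3$ in the information is replaced by

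$$
\int_0^1\frac{[v^2-(1-v)^2]^2}{v^2+(1-v)^2}\,dv=2-\frac\pi2 .
$$

The limit may be taken under the integral because the integrand is dominated by the one with known helicities. Only the coefficient of the leading $\Delta^2$ term changes, so the scan argument applies as before. Thus

$$
\liminf\mathcal R\ge\frac{4\sqrt2}{3(4-\pi)f},\qquad \liminf\frac{I_{33}}{I_{33}^{ee}}\ge\frac1{(4-\pi)f}.\tag{19}
$$

For unpolarized positrons these ratios are 4.39 and 2.33. The $\gamma e$ mode thus also carries more information on $h_3$ alone.

## 3 Discussion and Conclusions

Polarizing both beams in $\gamma e\to Ze$ prepares the SM $Z$ in a single spin state. Its decay azimuth then provides null tests linear in the neutral gauge couplings, with the optimal precision (10). The resulting limits are about ten times stronger than those of [2,3] and about three times stronger than those of [5]. At equal energy and luminosity, the two-parameter region is also smaller than the Cramér–Rao limit of $e^+e^-\to Z\gamma$ for the same decays, whatever the scan. Compared with present LHC data, Table 1 improves $h_3$ at 1 TeV and both couplings at 3 TeV.

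The comparison with annihilation is per unit luminosity. With $s=0.83S$, $P=0.9$, $\xi=1$ and the angular cut, the guaranteed high-energy area advantage over the best scan with unpolarized positrons is about 2. A photon collider would keep that advantage only by delivering more than about half the $e^+e^-$ luminosity near the top of its spectrum. Against a single-energy run the advantage grows without bound. Transverse $e^\pm$ polarization, flavor-tagged decays and other final states such as $ZZ$ [15] are outside our comparison.

We have used the conventional $h_4$ of [1–3,5]. Ellis, He and Xiao [8] showed that a dimension-eight $SU(2)\times U(1)$ invariant origin of $h_4$ adds a term that cancels its leading longitudinal amplitude. Equation (10) covers that case after the substitution $H_3\to H_3+H_4t/2M^2$, but the area comparison does not carry over. The results for $h_3$ alone are unaffected. At high energy our two-parameter problem is also that of measuring the value and slope of the form factor $h_3(t)$.

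An experimental analysis would have to include electroweak corrections [16], QCD corrections to the decay, non-resonant graphs and detector acceptance. These shift the SM values of the asymmetries and have not been estimated here.
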